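# Free volume distributions and the exact non-extensivity exponent of a bidimensional granular deposit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the free volume per grain in clusters of $N$ neighbouring grains, for a bidimensional packing built by depositing rectangular grains of random thickness. We prove that its variance behaves as $\nu N^{-5/6}$, with an explicit amplitude $\nu$, so that extensivity is never recovered. Experiments on discs had given exponents between $0.77$ and $0.85$. We also prove that the logarithm of the distribution scales as $N^{5/6}$ only near the mean. Further out, its exponent is $1/2$ on the loose side and $1$ on the dense side. We discuss what this implies for the measurement of Edwards' compactivity.

## 1. Introduction

A granular pile contains too many grains to be described one by one. Edwards and Oakeshott [1] proposed a statistical mechanics for such piles, in which volume replaces energy and a compactivity replaces temperature. The compactivity is often measured through the volume fluctuations of a subsystem, which are assumed to be extensive.

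Lechenault, da Cruz, Dauchot and Bertin [2] tested this assumption on discs poured under gravity. For clusters of up to a few hundred grains, they fitted the distribution of the free volume per grain $v_N^f$ by

$$\ln P(v_N^f)\simeq N^{\alpha}\left(\eta_e\ln v_N^f-v_N^f/\chi_e\right)+\text{const},\qquad \mathrm{Var}(v_N^f)\simeq \nu N^{-\alpha},\tag{1}$$

with $\alpha\approx0.8$. They interpreted $\chi_e$ as a compactivity, and expected extensivity to return beyond a correlation length.

Similar scaling was then reported for spheres [3]. In disc packings prepared by air pulses, Zhao *et al* [4] found $\alpha=0.76$ for small clusters and $\alpha=1$ for large ones. Later determinations of the compactivity rely on such a return to extensivity [5, 6]. To our knowledge, $\alpha$ has not been derived from a rule for building the packing. It has also remained unclear whether $\alpha<1$ can persist at all sizes, and how far from the mean (1) can hold.

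The theory of growing surfaces offers a way to address these questions. Katzav, Edwards and Schwartz [8] found, by an approximate calculation and a simulation, that a Kardar–Parisi–Zhang (KPZ) surface [7] leaves algebraic density correlations beneath it. Much is known about one KPZ system, the totally asymmetric exclusion process (TASEP). The variance of its total current per site grows as $t^{4/3}$ [9, 10], and its two-point function has a known limit [11]. On a ring, Bethe ansatz calculations give a current distribution with a tail exponent $5/2$ [12] and, at short rescaled times, an exponential tail on the other side [13]. The existence of two large deviation speeds is established in [14, 15], and Gaussian limits for spatial averages of the flat KPZ fixed point in [16].

Here we consider a deposit of hard grains to which these tools apply, and analyse in it the nearest-neighbour clusters of [2]. Our central result is that **$\alpha=5/6$ exactly, with no crossover to extensivity**. We obtain the amplitude, the limit law, and the exponents of both tails. The tails show that no single $\alpha$ describes the whole distribution. These are theorems about a model, and their application to discs remains a conjecture.

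Section 2 gives two tools that do not depend on the model, and Section 3 defines the deposit. The results are stated and proved in Section 4 and discussed in Section 5.

## 2. General theoretical formulation

Attach a marker point to each grain, and choose units in which the mean grain area is $2$. Let $x$ be the horizontal coordinate and $t$ the vertical one. We observe the packing through the windows

$$\mathcal W_R=\{(x,t):\ x^2/a^2+a^2t^2\le R^2\},$$

of area $\pi R^2$. The shape parameter $a>0$ is fixed, and $a=1$ gives the circular clusters of [2].

Let $M(R)$ be the number of markers in $\mathcal W_R$, and $V^f(R)$ the void area in $\mathcal W_R$. The cluster of $N$ grains has radius $R_N=\inf\{R:M(R)\ge N\}$. Its free volume is

$$V_N^f=Nv_N^f=V^f(R_N).$$

The definition by Voronoi cells is treated in Section 4.5.

Cluster statistics can be reduced to statistics in a fixed window. Put

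$$e(R)=V^f(R)-\pi R^2+2M(R),$$

and, for $w$ real and $u>0$, define $R_\pm$ by $\pi R_\pm^2=4N+w\pm u$. Since $M$ and $V^f$ increase with $R$,

$$\{M(R_+)<N,\ |e(R_+)|<u\}\subset\{V_N^f-2N>w\}\subset\{M(R_-)<N\}\cup\{|e(R_-)|>u\}.\tag{2}$$

We shall write $M$ as a sum over vertical columns, and control it with the following lemma. For a large length $L$, set

$$\Phi(y)=\min(y^{3/2}L^{-1/2},\,y).$$

Throughout, $c$ and $C$ are positive constants that may depend on fixed parameters, and $\varepsilon>0$ is small.

**Lemma 1.** *Let $(\xi_j)_{j\in\mathbb Z}$ be independent. Let $X_x$ be functions of them, indexed by an interval of at most $AL$ integers. Assume that:*

*(a) there are numbers $\mu_x$ with $P(|X_x-\mu_x|\ge y)\le L^Ae^{-\Phi(y)/A}$ for all $y>0$;*

*(b) for $1\le r\le L$, $X_x$ equals a function of $(\xi_j)_{|j-x|\le r}$ outside an event of probability at most $L^Ae^{-r^3/(AL^2)}$.*

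*Put $S=\sum_x(X_x-EX_x)$. As $L\to\infty$ with $A$ and $\varepsilon$ fixed, one has $|EX_x-\mu_x|\le L^{1/3+\varepsilon}$, $\mathrm{Var}\,S\le L^{7/3+\varepsilon}$, and*

$$\ln Ee^{\lambda S}=\frac{\lambda^2}{2}\left[(1+o(1))\,\mathrm{Var}\,S+o(L^{7/3})\right]\qquad\text{for }|\lambda|\le L^{-1-\varepsilon}.\tag{3}$$

*These estimates are uniform in $\lambda$ and in the family $(X_x)$.*

*Proof.* Set $\gamma=\varepsilon/40$, and use the norm $\|Y\|=\inf\{s:Ee^{|Y|/s}\le2\}$. Integrating (a) gives

$$Ee^{\theta|X_x-\mu_x|}\le L^Ce^{C\theta^3L}\qquad(0\le\theta\le c).\tag{4}$$

Split the expectation at $|X_x-\mu_x|=L^{1/3+\gamma/2}$, and apply Cauchy–Schwarz to the upper part. This gives $\|X_x-\mu_x\|\le L^{1/3+\gamma}$, hence the bound on the mean.

We first remove the long-range dependence. Let $r_k=2^k\lceil L^{2/3+\gamma}\rceil$, and let $K$ be the last index with $r_K\le L$. For $k\le K$, let $X_x^k$ be the conditional expectation of $X_x-EX_x$ given $(\xi_j)_{|j-x|\le r_k}$. Put $X_x^{K+1}=X_x-EX_x$ and $D_x^k=X_x^{k+1}-X_x^k$.

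Let $X_x'$ be obtained from $X_x$ by resampling all $\xi_j$ with $|j-x|>r_k$. The difference $Z=X_x-X_x'$ is centred, and $D_x^k$ is a conditional expectation of $Z$. By (b), $P(Z\ne0)\le2L^Ae^{-r_k^3/(AL^2)}$. For small $|\theta|$, Jensen's inequality, Cauchy–Schwarz and (4) give

$$Ee^{\theta D_x^k}\le1+\theta^2E\left[Z^2e^{|\theta Z|}\right]\le1+\theta^2L^C\exp\left(C|\theta|^3L-c\,r_k^3/L^2\right).$$

For $|\theta|\le r_kL^{-1-\varepsilon/2}$, this is at most $1+\theta^2\exp(-L^{2\gamma})$.

At fixed $k$, the $D_x^k$ split into at most $Cr_k$ classes of mutually independent variables. For $k=K$ the classes are singletons. Apply Hölder's inequality over the $K+1\le C\ln L$ values of $k$, and then over the classes. It multiplies $\lambda$ by at most $Cr_k\ln L$, so

$$\ln E\exp\Big(\lambda\sum_{k,x}D_x^k\Big)\le\lambda^2\qquad\text{for }|\lambda|\le L^{-1-30\gamma}.$$

It remains to treat $\sum_xX_x^0$. Cut the interval into blocks of $\lceil L^{2/3+8\gamma}\rceil$ columns, separated by corridors of $2r_0$ columns. There are at most $CL^{1/3-8\gamma}$ of each. The block sums are independent, with norm at most $CL^{1+9\gamma}$. The corridor sums are independent, with norm at most $CL^{1+2\gamma}$.

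A centred variable $Y$ of norm $s$ satisfies $\mathrm{Var}\,Y\le Cs^2$ and, for $|\lambda|s\le c$,

$$\ln Ee^{\lambda Y}=\tfrac12\lambda^2\,\mathrm{Var}\,Y+O(|\lambda|^3s^3).$$

Let $S_1$ be the total of the block sums, and $S_2=S-S_1$. Then $\mathrm{Var}\,S_1\le CL^{7/3+10\gamma}$ and, for $|\lambda|\le\frac12L^{-1-30\gamma}$,

$$\ln Ee^{\lambda S_1}=\tfrac12\lambda^2\,\mathrm{Var}\,S_1+O(\lambda^2L^{7/3-11\gamma}),\qquad \ln Ee^{\lambda S_2}\le C\lambda^2L^{7/3-4\gamma}.$$

In particular $\mathrm{Var}\,S_2\le CL^{7/3-4\gamma}$, so $\mathrm{Var}\,S_1=(1+o(1))\mathrm{Var}\,S+o(L^{7/3})$. Finally, apply Hölder's inequality to $S=S_1+S_2$ and to $S_1=S-S_2$, with exponent $L^\gamma$ on $S_2$. This gives the two sides of (3). ∎

## 3. Deposition set-up

The grains are hard rectangles of width $2$. Their thicknesses $\omega$ are independent exponential variables of mean $1$. They are laid as in a brick wall: layer $k$ has one grain centred on each integer $x$ with the parity of $k$. Each grain slides down a vertical guide, which prevents tilting, until it meets a grain below. Its top is therefore at the level

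$$T(x,k)=\max\{T(x-1,k-1),\,T(x+1,k-1)\}+\omega(x,k).\tag{5}$$

A void is trapped above the lower of the two grains beneath it. We place the marker at $(x,T(x,k))$.

Let $h(x,t)$ be the largest $k$ with $T(x,k)\le t$. Neighbouring values of $h$ differ by $\pm1$. The level $t$ cuts a grain of column $x$ exactly when $h(\cdot,t)$ has a local minimum at $x$. Since the thicknesses are memoryless, each local minimum rises by $2$ at rate $1$ as $t$ increases. Thus $h$ is the height function of TASEP, with the vertical coordinate playing the role of time. This is the classical correspondence with last passage percolation [17].

Profiles with independent increments of mean $\sigma$ are stationary, and have $(1-\sigma^2)/4$ markers per unit area. The bulk of a horizontal deposit is the stationary state with $\sigma=0$, whose law we denote by $P$. Its packing fraction is $1/2$ and its mean free volume per grain is $2$. It is symmetric under $x\to-x$. Time reversal shows that, given $h(\cdot,0)$, the processes $h(\cdot,t)$ and $-h(\cdot,-t)$, $t\ge0$, are independent and follow the same dynamics.

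Column $x$ meets $\mathcal W_R$ in a segment $[-b_x,b_x]$, so

$$2M(R)=\sum_x\left[h(x,b_x)-h(x,-b_x)\right],\qquad EM(R)=\frac12\sum_xb_x=\frac{\pi R^2}{4}+O(R).\tag{6}$$

The dynamics can be generated by an independent unit-rate Poisson process on each column. At a Poisson point, $h(x)$ is replaced by $\min\{h(x-1),h(x+1)\}+1$. Consider paths that go up along columns, may step sideways at any level, and avoid the Poisson points. The cost of a path is its number of sideways steps. Let $d(z,s;x,t)$ be the least cost from $(z,s)$ to $(x,t)$. Then [18, 19]

$$h(x,t)=\min_z\left[h(z,s)+d(z,s;x,t)\right].\tag{7}$$

In particular, $d(0,0;\cdot,t)$ is the profile grown from the wedge $|x|$. The dynamics also preserves the order of profiles.

We use three published results.

**(K1) Tails** ([20, 21], in the form of [22, Theorem 4.1]). Let $G(i,j)$ be the last passage time across an $i\times j$ array of unit exponential variables. If $i/j$ stays in a compact subset of $(0,\infty)$, then for $y>0$

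$$P\left(G\ge(\sqrt i+\sqrt j)^2+y\right)\le Ce^{-c\min(y^{3/2}j^{-1/2},\,y)},\qquad P\left(G\le(\sqrt i+\sqrt j)^2-y\right)\le Ce^{-cy^3/j}.$$

For $k>|z|$ with the parity of $z$, the events $\{d(0,0;z,s)\ge k\}$ and $\{G(\frac{k+z}2,\frac{k-z}2)\le s\}$ have the same probability.

**(K2) Stationary variance.** Put $\Gamma(z,s)=\mathrm{Var}[h(z,s)-h(0,0)]$. For $s\ge0$ one has $\Gamma(z,s)=E|z-Q(s)|$, where $Q$ is the position of a second class particle. Moreover $EQ(s)=0$ and $E|Q(s)|^{5/2}\le C(1+s)^{5/3}$ [10, Proposition 2.1 and Theorem 2.2]. By [11, Theorem 1], uniformly for bounded $\zeta$,

$$s^{-2/3}\,\Gamma(\lfloor2^{1/3}\zeta s^{2/3}\rfloor,s)\to2^{-2/3}g(\zeta)\qquad(s\to\infty).$$

Here $g$ is the stationary KPZ scaling function. The tabulated second moment $0.5105$ of $g''/4$ [23] gives

$$I=\int_{\mathbb R}\left(g(\zeta)-2|\zeta|\right)d\zeta\approx1.021.$$

**(K3) Flat initial profile** [24]. Start from $h(z,0)=z\bmod2$. Then $u\mapsto\tau^{-1/3}[h(u\tau^{2/3},\tau)-\tau/2]$ converges in law as $\tau\to\infty$, uniformly on compact sets, to a rescaled Airy$_1$ process. The limit is continuous, and its value at $0$ has a rescaled Tracy–Widom law, whose support is $\mathbb R$.

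As in [2], clusters are centred on a typical grain. We write $P_0$ for the corresponding Palm law, which has a marker at the origin. Under $P_0$, the profile just below level $0$ is a random walk conditioned to have a local minimum at $0$. The profile just above is obtained by raising this minimum. The lower and upper halves of the packing evolve independently from these two profiles. This has two consequences.

- The law of each half has density at most $4$ with respect to its stationary law.
- Resampling the two increments next to the origin couples $P_0$ and $P$, with heights that differ by at most $2$ at all levels. The number of markers in any disc or window of radius $R\ge1$ then changes by at most $CR$.

## 4. Analytical results

### 4.1. Free volume distributions for clusters of neighbouring grains

Define

$$B=\int_{-1}^1(1-u^2)^{2/3}du,\qquad \nu=8\,I\,B\left(\frac4\pi\right)^{7/6}a^{-1/3}\approx16.0\,a^{-1/3}.\tag{8}$$

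**Theorem.** *Under $P_0$, the following hold as $N\to\infty$.*

*(i) $N^{5/12}(v_N^f-2)$ converges in law, with all its moments, to a centred Gaussian of variance $\nu$. In particular,*

$$\mathrm{Var}(v_N^f)\sim\nu N^{-5/6}.$$

*(ii) If $N^{5/12}\delta\to\infty$ and $\delta\le N^{-1/3-\varepsilon}$, then*

$$\ln P_0(v_N^f>2+\delta)\sim\ln P_0(v_N^f\le2-\delta)\sim-\frac{N^{5/6}\delta^2}{2\nu}.$$

*(iii) For each $\varepsilon>0$ there are $C,\delta_0>0$ such that, for large $N$ and $N^{-1/3+\varepsilon}\le\delta\le\delta_0$,*

$$e^{-CN^{1/2}\delta}\le P_0(v_N^f>2+\delta)\le e^{-N^{1/2-\varepsilon}\delta},$$

$$e^{-CN\delta^{5/2}}\le P_0(v_N^f\le2-\delta)\le e^{-N\delta^{5/2+\varepsilon}}.$$

The three expressions $N^{5/6}\delta^2$, $N^{1/2}\delta$ and $N\delta^{5/2}$ all equal $N^{1/6}$ at $\delta=N^{-1/3}$, so the regimes join. The proof goes from one column to a fixed window, and then to clusters.

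### 4.2. One-column distributions

We first check the hypotheses of Lemma 1. The localisation argument is of a standard kind [25, 26]. We give it because the cubic exponent in (b) is needed.

**Lemma 2.** *Let $h(\cdot,0)$ be either a simple random walk with $h(0,0)=0$ or the wedge $|z|$. Let $L\ge2$ and $0\le s\le L$, and put $f(x,s)=\min_zd(z,0;x,s)$. Then*

$$P(|h(0,s)-s/2|\ge y)\le CLe^{-c\Phi(y)},\qquad P(f(0,s)\le s/2-y)\le CLe^{-c\Phi(y)}.\tag{9}$$

*For $1\le r\le L$, all minimising paths for $h(0,s)$ stay in $|x|<r$, outside an event of probability at most $CL^2e^{-cr^3/L^2}$.*

*Proof.* Write $d(z,s)=d(0,0;z,s)$, which has the same law as $d(z,0;0,s)$. Put $p(z)=\frac16\min(z^2/L,|z|)$. We claim that

$$P(d(0,s)\ge s/2+y)\le Ce^{-c\Phi(y)},\qquad P(d(z,s)\le s/2+p(z)-y)\le Ce^{-c\Phi(y)}.\tag{10}$$

The first bound follows from the lower tail in (K1) with $i=j$.

For the second, if $|z|\ge0.6s$ then $d\ge|z|\ge s/2+p(z)$, and the event is empty. Otherwise put $k_0=(s^2+z^2)/(2s)\ge s/2+p(z)$. We may assume $100\le y\le s$, the other cases being trivial. Let $k$ be the smallest integer with the parity of $z$ that exceeds $k_0-y/25$. Then $k-|z|\ge0.04s$, so the aspect ratio in (K1) is bounded. The centring of $G$ is $k+\sqrt{k^2-z^2}\le s-y/50$. The upper tail in (K1) now gives the claim.

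For both initial profiles, (7) gives $h(0,s)\le d(0,s)$, which bounds the upper tail in (9). The wedge dominates the walk, so the lower tail need only be bounded for the walk. If $h(0,s)\le s/2-2y$, then for some $z$, with $q=y+p(z)/2$,

$$h(z,0)\le-q\qquad\text{or}\qquad d(z,0;0,s)\le s/2+p(z)-q.$$

The first event has probability at most $e^{-q^2/(2|z|)}\le e^{-c\Phi(q)}$, because $|z|\le C\max(\sqrt{Lq},q)$. The second is bounded by (10). Summing over $z$ costs a factor $CL$ and a smaller $c$. The same sum proves the bound on $f$.

For localisation, put $y=p(r)/5=r^2/(30L)$. We may assume $y\ge1$. Suppose a minimising path visits column $\pm r$ at a level in $[j,j+1]$, with $j$ an integer, and let $j'=\min(j+1,s)$. The height increases with the level, and $d$ decreases when its starting level is raised. Therefore

$$h(0,s)\ge h(\pm r,j)+d(\pm r,j';0,s).$$

Use (9), (10) and the Gaussian bound for the walk. Outside an event of probability $CL^2e^{-cr^3/L^2}$, we have for all $j$

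$$h(\pm r,j)\ge j/2-2y,\qquad d(\pm r,j';0,s)\ge(s-j')/2+4y,\qquad h(0,s)<s/2+y.$$

The first two inequalities give $h(0,s)\ge s/2+2y-1/2$, contradicting the third. ∎

Now start the stationary process at the bottom level $-R/a$, and take $L=2R/a$. Let $\xi_j$ consist of the initial increment at $j$ and the Poisson points of column $j$. Subtract from $h(x,t)$ its initial value in the same column, and restrict (7) to paths within distance $r$ of $x$. The result is a function of $(\xi_j)_{|j-x|\le r}$. By Lemma 2, the terms of the sum (6) therefore satisfy (a) and (b). Hence **(3) holds for $S=2(M-EM)$**.

### 4.3. Variance of the number of grains in a window

Put $\psi(z,s)=\Gamma(z,s)-|z|$, which is even in each argument. By (K2), $\psi(z,s)=2E(Q(s)-z)_+$ for $z,s\ge0$. The moment bound on $Q$ then gives

$$0\le\psi(z,s)\le C(1+|s|)^{2/3}\min\left\{1,\left((1+|s|)^{2/3}/|z|\right)^{3/2}\right\}.\tag{11}$$

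The covariance of two increments of $h$ is a combination of four variances of increments. Applied to (6), this yields the exact formula

$$\mathrm{Var}\,M(R)=\frac14\sum_{x,x'}\left[\psi(x-x',b_x+b_{x'})-\psi(x-x',b_x-b_{x'})\right].\tag{12}$$

Set $x=RX$ and $x-x'=R^{2/3}u$. For fixed $u$ and $|X|<a$,

$$b_x+b_{x'}\sim R\,\ell(X),\qquad b_x-b_{x'}=o(R),\qquad \ell(X)=\frac2a\sqrt{1-X^2/a^2}.$$

Divide the bracket in (12) by $R^{2/3}$. Its second term tends to $0$ by (11). By (K2), its first term tends to

$$2^{-2/3}\ell^{2/3}\left(g(\zeta)-2|\zeta|\right),\qquad \zeta=2^{-1/3}\ell^{-2/3}u.$$

By (11), both are dominated by $C\min(1,|u|^{-3/2})$, which is integrable. Dominated convergence gives

$$\mathrm{Var}\,M(R)\sim\frac{2^{-1/3}I}{4}\,R^{7/3}\int_{-a}^a\ell(X)^{4/3}dX=\frac{IB}{2}\,a^{-1/3}R^{7/3}=\frac{\nu}{16}\left(\frac{\pi R^2}{4}\right)^{7/6}.\tag{13}$$

Combining this with (3), we obtain

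$$\ln Ee^{\lambda(M-EM)}=(1+o(1))\,\frac{\lambda^2}{2}\,\mathrm{Var}\,M,\qquad|\lambda|\le R^{-1-\varepsilon}.\tag{14}$$

### 4.4. Loose and dense windows

**Lemma 3.** *For each $\varepsilon>0$ there are $C,\delta_0>0$ such that, for large $R$ and $R^{-2/3+\varepsilon}\le\delta\le\delta_0$,*

$$e^{-C\delta R}\le P(M-EM\le-\delta R^2)\le e^{-\delta R^{1-\varepsilon}},\tag{15}$$

$$e^{-C\delta^{5/2}R^2}\le P(M-EM\ge\delta R^2)\le e^{-\delta^{5/2+\varepsilon}R^2}.\tag{16}$$

The proof of (16) cuts the window into slabs, as is done for point-to-point passage times in [27].

*Upper bound in (15).* Apply Chernoff's inequality and (14) with $\lambda=-R^{-1-\varepsilon/2}$. The exponent is at most $-\delta R^{1-\varepsilon/2}+CR^{1/3-\varepsilon}$, which suffices.

*Lower bound in (15).* We tilt the deposit. In the stationary state of slope $\sigma=2\sqrt\delta$, the mean count is $(1-4\delta)EM$. By Markov's inequality, the event $M\le(1-2\delta)EM$ has probability at least $2\delta$ in that state. This event implies $M-EM\le-\delta R^2$.

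Information enters a column only at one of its Poisson points. Take $W=\lceil(a+4/a)R\rceil+1$. Outside an event of probability $e^{-cR}$, which depends only on the Poisson points, $M$ is determined by those points and by the increments in $[-W,W]$ at the bottom level. The likelihood ratio of these $2W$ increments, for slope $\sigma$ against slope $0$, has second moment $(1+4\delta)^{2W}$. Cauchy–Schwarz gives

$$P(M-EM\le-\delta R^2)\ge(2\delta-e^{-cR})^2(1+4\delta)^{-2W}\ge e^{-C\delta R}.$$

*Upper bound in (16).* Take $\varepsilon'>0$ small compared with $\varepsilon$, and $\tau=\lceil\delta^{-1/(2/3-2\varepsilon')}\rceil$. Then $\tau\le R$, and $\tau$ is large when $\delta_0$ is small. Cut the plane into boxes of height $\tau$ and width $\tau$ columns. At most $CR^2/\tau^2$ boxes meet the window.

Suppose column $x$ meets the window, inside a given box, along $[s,s']$. Let $Y$ be the least cost from $(x,s)$ to $(x,s')$ among paths that stay within distance $\tau$ of $x$. By (7), $h(x,s')-h(x,s)\le Y$. Hence $2M\le\sum Y$, the sum running over all boxes and columns.

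The variables $Y$ of one box satisfy Lemma 1 with $L=\tau$ and $\mu=(s'-s)/2$. Indeed, by Lemma 2 for the wedge, $Y$ equals the unrestricted cost outside an event of probability $C\tau^2e^{-c\tau}$. This gives (a) for $y\le10\tau$. For larger $y$, note that a path can dodge each Poisson point of column $x$ in two steps, so $Y$ is at most twice a Poisson variable of mean $\tau$. Hypothesis (b) follows from the localisation in Lemma 2.

Lemma 1 first gives

$$\sum EY\le2EM+CR^2\tau^{-2/3+\varepsilon'}\le2EM+\delta R^2.$$

Next, sort the boxes into three classes by their horizontal index modulo $3$. Boxes of one class use disjoint Poisson points, so they are independent. Apply Hölder's inequality over the classes, and (3) in each box, with $\lambda=\tau^{-1-\varepsilon'}/3$. Since $\delta\ge\tau^{-2/3+2\varepsilon'}$,

$$\ln P(M-EM\ge\delta R^2)\le-\lambda\delta R^2+CR^2\tau^{-2}\lambda^2\tau^{7/3+\varepsilon'}\le-R^2\tau^{-5/3}\le-\delta^{5/2+\varepsilon}R^2.$$

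*Lower bound in (16).* Now take

$$\tau=\lfloor\delta^{-3/2}\rfloor,\qquad W=\lceil(a+1/a)R\rceil,\qquad H=\delta R/(12a).$$

Let $\mathcal G$ be the event that, for all $|x|\le u_0\tau^{2/3}$ and $0\le s\le\tau$,

$$f(x,\tau)\ge\tau/2+\tau^{1/3},\qquad f(x,s)\ge s/2-\tau^{1/3+\varepsilon}.$$

The profile grown from the flat initial condition is at most $f+1$. By (K3), for a small fixed $u_0$, the first condition therefore has probability bounded below as $\tau\to\infty$. The second has probability tending to $1$, by (9), a union bound over integer $x$ and $s$, and the monotonicity of $f$ in $s$. So $P(\mathcal G)\ge c$.

Adding Poisson points only increases costs, so $\mathcal G$ is an increasing event. Cover $[-W,W]\times[0,R/a]$ by at most $CR^2\tau^{-5/3}$ translates of its rectangle, arranged in slabs of height $\tau$. By the Harris–FKG inequality, all the translated events occur together with probability at least $e^{-C\delta^{5/2}R^2}$. Impose the same events on the reversed dynamics below level $0$, which is independent.

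Finally, require $|h(z,0)|\le H$ for $|z|\le W$. By the usual confinement estimate for a random walk, this independent event has probability at least $e^{-C(1+W/H^2)}$. That is at least $e^{-C\delta^{5/2}R^2}$, because $\delta\ge R^{-2/3}$.

On the intersection of these events, we claim that for $|x|\le aR$ and $0\le t\le R/a$,

$$h(x,t)\ge t/2+\delta t-H-2\tau^{1/3+\varepsilon}.\tag{17}$$

A path in (7) that stays in $[-W,W]$ pays at least $\tau/2+\tau^{1/3}$ in each complete slab. In the last, incomplete slab it pays at least half the height climbed, less $\tau^{1/3+\varepsilon}$. This gives (17) for such paths. For a path that visits the outside of $[-W,W]$, the initial height plus the cost is at least $-H+W-aR\ge t-H$. So (17) holds in this case too.

The same bound holds for $-h(x,-t)$. We have $\tau^{1/3+\varepsilon}=o(\delta R)$ and $\sum_x2b_x\ge3R^2$. Summing over columns in (6),

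$$2(M-EM)\ge3\delta R^2-(2aR+1)\left(2H+4\tau^{1/3+\varepsilon}\right)\ge2\delta R^2.\qquad∎$$

### 4.5. From windows to clusters

It remains to bound $e(R)$ in (2). Let $\Lambda(R)$ be the total length, over the segments $[-b_x,b_x]$, along which $h$ has a local minimum. Grains have width $2$, so the solid area in the window is $2\Lambda+O(R)$, with a deterministic bound on the error. Hence $e(R)=2(M-\Lambda)+O(R)$.

Now $\Lambda\le CR^2$ is the compensator of the count $M$, so $E\exp[\theta M-(e^\theta-1)\Lambda]=1$. This gives $Ee^{\theta(M-\Lambda)}\le e^{C\theta^2R^2}$ for $|\theta|\le1$. The same holds for the upper and lower halves of the window separately. The density bound on each half under $P_0$ then yields

$$P_0(|e(R)|\ge u)\le C\exp\left[-c\min(u^2/R^2,\,u)\right].\tag{18}$$

By (6), $EM(R_\pm)=N+(w\pm u)/4+O(R_\pm)$. Passing from $P$ to $P_0$ changes $M$ by only $O(R_\pm)$. We can now prove the theorem by choosing $w$ and $u$ in (2).

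*Part (i).* By (14), $M$ is asymptotically Gaussian. Take $w=zN^{7/12}$ and $u=N^{13/24}$, so that (18) tends to $0$. Then (2) and (13) give the Gaussian limit, with variance $\nu$.

For the moments, (14) implies

$$P(|M-EM|\ge y)\le Ce^{-y/R^{7/6}}.\tag{19}$$

Taking $u=|w|/2$ in (2) gives $P_0(|V_N^f-2N|>w)\le Ce^{-cwN^{-7/12}}$ for $0<w\le N$. For $w>N$, the upper tail is at most $Ce^{-cw^{5/12}}$, and on the other side $V_N^f\ge0$. All powers of $N^{5/12}(v_N^f-2)$ are therefore uniformly integrable.

*Part (ii).* For deviations $y$ with $R^{7/6}\ll y\le R^{4/3-\varepsilon}$, the relevant tilts $\lambda\asymp y/\mathrm{Var}\,M$ lie in the range of (14), after decreasing $\varepsilon$ there. The Gärtner–Ellis theorem gives

$$\ln P\left(\pm(M-EM)\ge y\right)\sim-\frac{y^2}{2\,\mathrm{Var}\,M}.$$

Use (2), or its complement, with $w=\pm\delta N$ and $u=\kappa\delta N$. The error (18) is at most $Ce^{-c\kappa^2\delta^2N}$, which is negligible. Letting $\kappa\to0$ gives (ii).

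*Part (iii).* Take $w=\pm\delta N$ and $u=\delta N/2$, and apply Lemma 3 with a smaller $\varepsilon$. The error $Ce^{-c\delta^2N}$ is negligible against $e^{-CN^{1/2}\delta}$, since $\delta\gg N^{-1/2}$. It is negligible against $e^{-CN\delta^{5/2}}$ when $\delta_0$ is small. ∎

**Voronoi free volumes.** Part (i) also holds if $V_N^f$ is the sum, over the $N$ grains, of the area of the marker's Voronoi cell minus the area of the grain.

To see this, let $\varrho(q)$ be the distance from a point $q$ to the nearest marker, or to the marker of the grain containing $q$ if that is larger. The two definitions count $q$ differently only if it lies within $\varrho(q)$ of the boundary of $\mathcal W_{R_N}$. By (19) and the exponential law of the thicknesses, $P_0(\varrho(q)>r)\le Ce^{-cr^{5/6}}$ uniformly in $q$. Likewise, $P_0(R_N>r)\le Ce^{-cr^{5/6}}$ for $r\ge C\sqrt N$.

Points within $N^\varepsilon$ of the boundary cover an area $O(R_NN^\varepsilon+N^{2\varepsilon})$. By these tail bounds and Minkowski's inequality, the other points contribute $o(1)$ in every $L^p$. The two definitions thus differ by $O(N^{1/2+\varepsilon})$ in every $L^p$, which is negligible against $N^{7/12}$.

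## 5. Discussion

### 5.1. Origin of the exponent

Equation (12) has a simple reading. Across a height $R$, the number of grains in one column fluctuates by $R^{\beta}$, with $\beta=1/3$. These fluctuations are shared by $R^{1/z}$ adjacent columns, with $z=3/2$. A window contains $R^{1-1/z}$ nearly independent strips of this width, so its variance is of order $R^{1+1/z+2\beta}$. Therefore

$$\alpha=\frac{3-1/z-2\beta}{2}=\frac56.$$

A similar count of independent patches was used in [28] for the volume of a growing crystal.

This argument is heuristic outside our model. It suggests $\alpha=5/6$ whenever the deposited density depends on the local slope, which is the KPZ nonlinearity, and the buried structure is not later rearranged. The Edwards–Wilkinson values $\beta=1/4$ and $z=2$ give $\alpha=1$ instead.

The exponents measured in [2] are as follows.

| Packing | $\alpha$ |
|---|---|
| Smooth grains, not vibrated | $0.85\pm0.02$ |
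| Smooth grains, vibrated | $0.80\pm0.02$ |
| Rough grains, not vibrated | $0.77\pm0.02$ |
| Present model | $5/6\approx0.833$ |

The agreement is suggestive, but the rough grains lie about three error bars away, and the measured clusters are small. The return to extensivity in [4] also shows that the protocol matters.

### 5.2. Status of the parameters $\eta_e$ and $\chi_e$

In [2], the parameters of (1) are defined from the first two moments. With those definitions, part (i) gives

$$\chi_e=\nu/2\approx8.0\,a^{-1/3},\qquad \eta_e=4/\nu\approx0.25\,a^{1/3}.$$

Both limits exist, but they depend on the shape of the cluster. In this deposit, $\chi_e$ is therefore not a state variable of the packing.

The same dependence gives an experimental test. At fixed large $N$, the variance is proportional to $(\text{height}/\text{width})^{1/6}$. Isotropic correlations would give equal variances for a tall cluster and for the same cluster laid on its side.

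With these parameters, the Gamma law (1) gives the correct leading logarithm in the range of part (ii). At a small fixed $\delta$, it predicts the exponent $5/6$ on both sides. By part (iii), it then underestimates loose clusters and overestimates dense ones.

### 5.3. Consequences for the measurement of compactivity

The usual fluctuation estimate of the compactivity requires $\mathrm{Var}(V_N^f)/N$ to converge. Here this ratio grows as $\nu N^{1/6}$, so enlarging the cluster does not help. The divergence arises from a local rule, with independent grains and no tuning to a jamming point.

Part (iii) also constrains any canonical description. For small fixed $\delta>0$,

$$\lim_{N\to\infty}\frac1N\ln P_0(v_N^f>2+\delta)=0,\qquad \limsup_{N\to\infty}\frac1N\ln P_0(v_N^f\le2-\delta)<0.$$

Compressing a cluster has an extensive cost, whereas loosening it does not. As the proof of (15) shows, a loose cluster can be produced merely by tilting the surface on which it is deposited. The cost of this is proportional to the width of the cluster. The distribution thus cannot have the form $\exp\{N[s(v)-v/X]+o(N)\}$ with a strictly concave entropy $s$.

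## 6. Conclusions

For a bidimensional deposit of hard grains, we have derived the non-extensive free volume scaling from the deposition rule. The exponent is exactly $5/6$, the amplitude is explicit, and the scaling persists at all large cluster sizes. The single-exponent form proposed in [2] is replaced by three regimes: a Gaussian centre, an exponential loose tail, and a dense tail of exponent $5/2$.

The constants in the two outer tails remain to be found, and the $\varepsilon$ in their upper bounds remains to be removed. The main open question is whether these laws extend to poured discs. Comparing tall and wide clusters in existing images would be a direct first test.
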